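\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{On the nodal sets of multimode Wigner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{81S30, 42B10, 33C45, 32A15}


\keywords{Wigner functions, nodal sets, Hudson's theorem, Hermite functions, harmonic oscillator, polyanalytic functions}

\begin{abstract}
Let $h$ be a polynomial times a Gaussian on $\RR^d$. We show that the polynomial factor of the Wigner function $Wh$ is square-free, and that every nonzero $f\in L^2(\RR^d)$ with $Wf\cdot Wh\geq 0$ is a Gaussian times a polynomial of the same degree. We deduce that, up to explicit symmetries, every eigenfunction of a harmonic oscillator is determined by the sign of its Wigner function, and every Hermite function in $d$ variables is determined by the nodal set alone. For $d\geq 2$ the nodal set is only needed outside a compact set. This answers a question of Abreu, Chabaud, Dias and Prata, who treated $d=1$.
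\end{abstract}

\maketitle

\section{Introduction}

In this paper we study how much of a function is recorded by the zeros of its Wigner function, and we settle the multimode rigidity problem for Hermite functions raised in \cite{ACDP}.

Let $d\geq 1$. A \textit{state} (with $d$ modes) is a nonzero element of $L^2(\RR^d)$. For $f,g\in L^2(\RR^d)$ we set
$$
W(f,g)(x,p)=\pi^{-d}\int_{\RR^d} f(x+t)\overline{g(x-t)}\,e^{-2ip\cdot t}\,dt, \quad (x,p)\in\RR^{2d}.
$$
This function is continuous and bounded by $\pi^{-d}\|f\|\|g\|$. The \textit{Wigner function} $Wf=W(f,f)$ is real and determines $f$ up to a constant of modulus one. Its zero set is called the \textit{nodal set} and is denoted by $\cN(f)$. We have Moyal's identity
\begin{equation}\label{eq:Moyal}
\int_{\RR^{2d}} Wf\cdot Wg\,dx\,dp=(2\pi)^{-d}|\langle f,g\rangle|^2 .
\end{equation}
Composing $Wf$ with a linear symplectic map amounts to applying a metaplectic operator to $f$. We refer to \cite{Fol} for these facts. Throughout, we identify $\RR^{2d}$ with $\CC^d$ by
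$$
z=\sqrt2\,(x-ip),
$$
and the dot product is bilinear. The Hermite function $h_\alpha=h_{\alpha_1}\otimes\cdots\otimes h_{\alpha_d}$ then satisfies
$$
Wh_\alpha(z)=(-1)^{|\alpha|}\pi^{-d}e^{-|z|^2/2}\prod_{j=1}^d L_{\alpha_j}(|z_j|^2),
$$
where $L_k=L_k^{(0)}$ is the Laguerre polynomial. A \textit{Gaussian} is a state which is the exponential of a complex quadratic polynomial.

In 1974 Hudson \cite{Hud} proved for $d=1$ that the Gaussians are the only states with $Wf\geq0$, and Soto and Claverie \cite{SC} extended this to all $d$. Thus the Gaussians are characterized by their nodal set, which is empty. Gr\"ochenig, Jaming and Malinnikova \cite{GJM} studied pairs for which $W(f,g)$ has no zeros. The first rigidity theorem for non-empty nodal sets is due to Abreu, Chabaud, Dias and Prata \cite{ACDP}. We call $f$ a \textit{pseudo-displacement} of $h$ if $Wf=e^{\lambda}\,Wh$ for a real affine function $\lambda$. They proved for $d=1$ that a state has bounded nodal set if and only if it is a polynomial times a Gaussian, and that for $k\geq1$ the states with $\cN(f)=\cN(h_k)$ are the pseudo-displacements of $h_k$. The second result rests on a divisibility theorem for Laguerre polynomials, which they derived from the Sylvester--Schur theorem on prime divisors. The following questions are among those asked in \cite[Section 1]{ACDP}:

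\vspace{2mm}

\begin{enumerate}
\item Does the analogous rigidity hold for multimode Wigner functions?
\item How much of the nodal set is needed to reconstruct the state?
\end{enumerate}

\vspace{2mm}

The method of \cite{ACDP} begins with the boundedness of the nodal set. For $d\geq2$ and $\alpha\neq0$ the set $\cN(h_\alpha)$ is an unbounded union of cylinders. Moreover, the eigenspaces of the harmonic oscillator are no longer one-dimensional, and most eigenfunctions are not tensor products.

We answer question (1) for all Hermite functions and give a partial answer to question (2). We also treat arbitrary eigenfunctions, for which we use the sign of the Wigner function. The results are stated in terms of the following notion, which is known in quantum optics as the stellar rank \cite{CMG}.

\begin{definition}
A state has \textit{rank} $n$ if it is a Gaussian times a polynomial of degree $n$. Its Wigner function is then of the form $He^{-q}$, where $H$ is a real polynomial of degree $2n$ and $q$ is a real quadratic polynomial. We call $H$ the \textit{Wigner polynomial} of the state. It is well defined up to a positive constant.
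\end{definition}

We first show that these Wigner functions have only simple zeros. The proof degenerates the complex zero set at infinity to that of a Laguerre polynomial.

\begin{theorem}\label{MTH1}
The Wigner polynomial of a state of finite rank has no repeated factor over $\CC$.
\end{theorem}

Next we prove a version of Hudson's theorem for two states. The case $n=0$ is the theorem of Hudson and Soto--Claverie.

\begin{theorem}\label{MTH2}
Let $h$ be a state of rank $n$ and let $f$ be any state with $Wf\cdot Wh\geq0$. Then $f$ has rank $n$.
\end{theorem}

Pseudo-displacements do not change the sign of a Wigner function, and neither does the replacement of one Gaussian tensor factor by another. This leads to the following definition.

\begin{definition}
Two states $f$ and $h$ of finite rank are \textit{equivalent} if there is a metaplectic operator $U$ such that $Uf=f'\otimes g$ and $Uh=h'\otimes g_0$, where $f'$ is a pseudo-displacement of $h'$ and $g$, $g_0$ are Gaussians. Either tensor factor may be absent.
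\end{definition}

By a \textit{harmonic oscillator} we mean the Weyl quantization of a positive definite quadratic form on $\RR^{2d}$, for example $-\Delta+|x|^2$.

\begin{theorem}\label{MTH3}
Let $h$ be an eigenfunction of a harmonic oscillator. The following conditions on a state $f$ are equivalent.
\begin{enumerate}
\item $Wf\cdot Wh\geq0$.
\item $f$ has finite rank and $\cN(f)=\cN(h)$.
\item $f$ has finite rank and is equivalent to $h$.
\end{enumerate}
For every Gaussian $g$ and every $n$, the same is true for $h=ug$ whenever $u$ lies outside a certain proper real algebraic subset of the space of polynomials of degree at most $n$.
\end{theorem}

For Hermite functions we can remove the assumption of finite rank from condition (2). This is the answer to question (1), and its last sentence addresses question (2).

\begin{theorem}\label{MTH4}
Let $\alpha=(\alpha_1,\dots,\alpha_m,0,\dots,0)$ with $0\leq m\leq d$ and $\alpha_1,\dots,\alpha_m\geq1$. A state $f\in L^2(\RR^d)$ satisfies $\cN(f)=\cN(h_\alpha)$ if and only if
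$$
f=f'\otimes g,
$$
where $f'$ is a pseudo-displacement of $h_{\alpha_1}\otimes\cdots\otimes h_{\alpha_m}$ and $g$ is a Gaussian in the last $d-m$ variables. If $d\geq2$, then $f$ has this form as soon as $\cN(f)$ and $\cN(h_\alpha)$ agree outside a compact set.
\end{theorem}

The last assertion fails for $d=1$, where all states of finite rank have bounded nodal sets. Our proof uses no arithmetic, even for $d=1$. It does not recover the refinement in \cite[Theorem 1]{ACDP} which assumes only an inclusion of bounded nodal sets. We also leave open whether Theorem \ref{MTH3} holds for every $h$ of finite rank, and whether the finiteness of the rank can be dropped from its condition (2) for all eigenfunctions.

The rest of the paper has four sections. Section \ref{sec:th1} gives a formula for the Wigner polynomial and proves Theorem \ref{MTH1}. Section \ref{sec:th2} proves Theorem \ref{MTH2} and a variant which allows a compact exceptional set. Theorems \ref{MTH3} and \ref{MTH4} are proved in Sections \ref{sec:th3} and \ref{sec:th4}.

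\section{Proof of Theorem \ref{MTH1}}\label{sec:th1}

In this section we put states of finite rank into a normal form and show that their Wigner polynomials are square-free.

For a polynomial $P$ we denote by $\bar P$ the polynomial with conjugate coefficients and by $P_{\mathrm{top}}$ the homogeneous part of highest degree. The \textit{degree of $P\neq 0$ along} a vector $v$ is the largest $k$ with $\partial_v^kP\neq0$. It is additive in products. For $c\in\CC^d$ we define
$$
e_c(x)=\pi^{-d/4}\exp\Big(-\tfrac12\,x\cdot x+\sqrt2\,c\cdot x-\tfrac12\,c\cdot c\Big).
$$
A Gaussian integral gives
\begin{equation}\label{eq:coherent}
W(e_a,e_b)(z)=\pi^{-d}\exp\Big(a\cdot z+\bar b\cdot\bar z-a\cdot\bar b-\tfrac12|z|^2\Big).
\end{equation}
For $P\in\CC[z_1,\dots,z_d]$ we put
\begin{equation}\label{eq:phi}
\varphi_{P,c}=P(\partial_\xi)\big(e^{\bar c\cdot\xi}\,e_{c+\xi}\big)\Big|_{\xi=0}
=\sum_\gamma\frac{(\partial^\gamma P)(\bar c)}{\gamma!}\,\partial_c^\gamma e_c .
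\end{equation}
The quotient $\varphi_{P,c}/e_c$ is a polynomial in $x$ with highest part $P_{\mathrm{top}}(\sqrt2\,x)$. Hence $P\mapsto\varphi_{P,c}/e_c$ is a linear bijection which preserves degrees. For $P=z^\alpha$ we have $\varphi_{P,0}=\sqrt{\alpha!}\,h_\alpha$.

The states of rank at most $n$ are the states obtained from Gaussians by applying polynomials of degree at most $n$ in the operators $x_j$, $\partial/\partial x_j$. Therefore metaplectic operators preserve the rank. Every Gaussian is mapped to a multiple of some $e_c$ by a metaplectic operator, so every state of rank $n$ is mapped to some $\varphi_{P,c}$ with $\deg P=n$.

By \eqref{eq:coherent} we have
$$
W\big(e^{\bar c\cdot\xi}e_{c+\xi},\,e^{\bar c\cdot\eta}e_{c+\eta}\big)=e^{\xi\cdot z+\bar\eta\cdot\bar z-\xi\cdot\bar\eta}\,We_c .
$$
Differentiating at $\xi=\eta=0$, we obtain
\begin{equation}\label{eq:WP}
W\varphi_{P,c}(z)=\pi^{-d}H_P(z)\exp\Big(2\re(c\cdot z)-|c|^2-\tfrac12|z|^2\Big),
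\end{equation}
where $H_P(z)=A_P(z,\bar z)$ and
\begin{equation}\label{eq:A}
A_P(z,w)=e^{-\partial_z\cdot\partial_w}P(z)\bar P(w)=\sum_\gamma\frac{(-1)^{|\gamma|}}{\gamma!}\,\partial^\gamma P(z)\,\partial^\gamma\bar P(w).
\end{equation}
Formulas of this kind are well known; see e.g.\ \cite{BGJ} for $d=1$. Note that $H_P$ has highest part $|P_{\mathrm{top}}|^2$ and does not depend on $c$. The nonzero multiples of the states $\varphi_{P,c}$ are exactly the pseudo-displacements of $\varphi_{P,0}$.

We will use the classical fact \cite{Sze} that for integers $e\geq\mu\geq1$ the polynomial
\begin{equation}\label{eq:Laguerre}
\sum_{k=0}^\mu(-1)^k\binom{\mu}{k}\frac{e!}{(e-k)!}\,y^{\mu-k}=(-1)^\mu\mu!\,L_\mu^{(e-\mu)}(y)
\end{equation}
has $\mu$ distinct positive zeros.

\begin{proof}[Proof of Theorem \ref{MTH1}]
Let $\deg P=n$ and $A=A_P$. Suppose that $A=X^2Y$ with $X$ non-constant. Since $A(z,w)=\bar A(w,z)$, we may assume that $X$ involves $z$.

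For a nonzero polynomial $B(z,w)$, let $B^\sharp$ be its part of highest degree in $w$. This operation is multiplicative and does not increase the degree in $z$. We have $A^\sharp=P(z)\bar P_{\mathrm{top}}(w)$, so $\deg_zA^\sharp=n=\deg_zA$. It follows that $\deg_zX^\sharp=\deg_zX>0$. Thus $X^\sharp$ is divisible by an irreducible factor $S(z)$ of $P$. We write $P=S^\mu T$ with $S\nmid T$.

Let $K=\{v\in\CC^d:\partial_vS_{\mathrm{top}}=0\}$ and choose $u\neq0$ in the Hermitian orthogonal complement of this proper subspace. Then $\partial_uS\neq0$, so $S$ does not divide $T\,\partial_uS$. We fix a zero $z_0$ of $S$ at which $T\,\partial_uS$ does not vanish, and set $\nu=\nabla S(z_0)$. Since $u\cdot\nu\neq0$, we have $\bar\nu\notin K$, that is, $\partial_\nu\bar S_{\mathrm{top}}\neq0$. Therefore the degree $e$ of $\bar P_{\mathrm{top}}$ along $\nu$ satisfies $e\geq\mu$.

For $B\neq0$ we define an integer $o(B)$ and a nonzero polynomial $B_0$ by
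$$
B(z_0+\eps\zeta,\omega/\eps)=\eps^{o(B)}\big(B_0(\zeta,\omega)+O(\eps)\big).
$$
Then $o(B)$ is additive and $B_0$ is multiplicative in $B$. Moreover $o(B)\leq o(B^\sharp)$, and if equality holds then $(B^\sharp)_0$ is the part of $B_0$ of highest degree in $\omega$. The substitution transforms $\partial_z\cdot\partial_w$ into $\partial_\zeta\cdot\partial_\omega$. With $s=\nu\cdot\zeta$, formula \eqref{eq:A} therefore gives $o(A)=\mu-n=o(A^\sharp)$ and
$$
A_0=T(z_0)\sum_{k=0}^\mu(-1)^k\binom{\mu}{k}s^{\mu-k}\,\partial_\nu^k\bar P_{\mathrm{top}}(\omega).
$$
By additivity, $o(X)=o(X^\sharp)$. As $(X^\sharp)_0$ is divisible by $s$, the polynomial $X_0$ involves $\zeta$. Its square divides $A_0$, so it is a polynomial in $s$ and $\omega$ of positive degree in $s$. Consequently $A_0$, viewed as a polynomial in $s$, has a multiple root whenever its leading coefficient $T(z_0)\bar P_{\mathrm{top}}(\omega)$ is nonzero.

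Now choose $\omega_0$ such that $\bar P_{\mathrm{top}}(\omega_0+\tau\nu)$ has degree $e$ in $\tau$, and put $\omega=\omega_0+\tau\nu$ and $s=y/\tau$. As $\tau\to\infty$, the polynomial $\tau^{\mu-e}A_0$ of degree $\mu$ in $y$ converges to a nonzero multiple of \eqref{eq:Laguerre}. Its roots are therefore distinct for large $\tau$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{MTH2}}\label{sec:th2}

Hudson's proof pairs $Wf$ with all $We_c$. We pair it with the Wigner functions of all pseudo-displacements of $h$, which share one sign pattern.

The Bargmann transform
$$
F(b)=\langle f,e_{\bar b}\rangle=\int_{\RR^d} f(x)e_b(x)\,dx, \quad b\in\CC^d,
$$
is an entire function which determines $f$. It is square-integrable against $e^{-|b|^2}$ and satisfies $|F(b)|\leq\|f\|e^{|b|^2/2}$ (see \cite{Fol}). We first note that the rank of $f$ can be read off from lines.

\begin{lemma}\label{lem:lines}
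Suppose that $F(b_0)\neq0$ and that for every $v\in\CC^d$ the function $t\mapsto F(b_0+tv)$ has at most $k$ zeros, counted with multiplicity. Then $f$ has rank at most $k$.
\end{lemma}

\begin{proof}
Let $l\leq k$ be the largest number of zeros that occurs. For $0\leq j\leq l$, let $\sigma_j(v)$ be the $j$-th elementary symmetric function of the reciprocals of the zeros. It is homogeneous of degree $j$. It is also continuous by Hurwitz's theorem, because zeros which escape to infinity have reciprocals tending to $0$. On the open set $\{\sigma_l\neq0\}$ there are exactly $l$ zeros, and all $\sigma_j$ are holomorphic there by the argument principle. By Rad\'o's theorem (a continuous function which is holomorphic off its zero set is holomorphic), $\sigma_l$ is entire. The other $\sigma_j$ are then entire by Riemann's extension theorem. Hence $\Pi=\sum_j(-1)^j\sigma_j$ is a polynomial of degree $l$.

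By Hadamard's theorem, $F(b_0+tv)/\Pi(tv)$ is the exponential of a polynomial of degree at most two in $t$. So the Taylor series of $\log(F(b_0+v)/\Pi(v))$ at $v=0$ stops in degree two, and
$$
F(b)=\Pi(b-b_0)\exp\Big(\tfrac12\,b\cdot Mb+\ell(b)\Big)
$$
with $M$ symmetric and $\ell$ affine. In suitable unitary coordinates $M$ is diagonal with non-negative entries, and the square-integrability of $F$ forces these entries to be less than $1$.

The Bargmann transform of $\exp(-\frac12x\cdot Bx)$ is a multiple of $\exp(\frac12b\cdot(1-B)(1+B)^{-1}b)$, and the Cayley transform maps the symmetric matrices with $\re B>0$ onto those with norm less than $1$. Allowing linear terms, we see that the exponential factor of $F$ is the transform of a Gaussian. Multiplication by $b_j$ corresponds to the operator $(x_j-\partial/\partial x_j)/\sqrt2$. Therefore $f$ has rank at most $l$.
\end{proof}

Theorem \ref{MTH2} is a consequence of the next result. The zero count in its proof adapts the argument behind Balk's theorem on polyanalytic functions with bounded zero set \cite{Bal}, a theorem which was applied to Wigner functions with $d=1$ in \cite[Section 6]{GJM}. The estimate used in case (b) is a variant of \cite[Theorem 4]{ACDP}.

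\begin{proposition}\label{prop:rank}
Let $h$ be a state of rank $n$ and let $f$ be a state. Assume one of the following.
\begin{enumerate}
\item[(a)] $Wf\cdot Wh\geq0$ everywhere.
\item[(b)] Outside some ball, $Wf\cdot Wh$ does not take both signs and does not vanish on any non-empty open set.
\end{enumerate}
Then $f$ has finite rank. The rank is at most $n$ in case {\rm(a)}, and also in case {\rm(b)} if $d\geq2$.
\end{proposition}

\begin{proof}
After applying a metaplectic operator we may assume that $h=\varphi_{Q,c_0}$ with $\deg Q=n$. By \eqref{eq:phi},
$$
G(b):=\langle f,\varphi_{Q,\bar b}\rangle=\sum_\gamma\frac{1}{\gamma!}\,\overline{\partial^\gamma Q(b)}\,\partial^\gamma F(b).
$$
By \eqref{eq:Moyal} and \eqref{eq:WP}, $|G(b)|^2$ is a positive multiple of
$$
I(b)=\int_{\RR^{2d}} Wf(z)\,H_Q(z)\,e^{2\re(\bar b\cdot z)-|z|^2/2}\,dx\,dp .
$$

In case (a) the integrand is continuous, non-negative and not identically zero, so $G$ has no zeros. In case (b), let the ball be $|z|\leq R$. Its contribution to $I(b)$ is $O(e^{2R|b|})$. The rest of the integral has an integrand of one sign. By restricting it to the unit ball with centre $(R+2)b/|b|$, we see that its absolute value is at least $\delta e^{2(R+1)|b|}$. Here $\delta$ is the minimum of $\int|Wf\,H_Q|e^{-|z|^2/2}$ over the unit balls centred on the sphere $|z|=R+2$, which is positive by compactness. Thus $G(b)\neq0$ for all large $b$.

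Fix $b_0$ with $F(b_0)\neq0$, and let $v$ satisfy $Q_{\mathrm{top}}(v)\neq0$ and $v\neq0$. Then
$$
G(b_0+tv)=\sum_{j=0}^ng_j(t)\,\bar t^{\,j}, \qquad g_n(t)=\overline{Q_{\mathrm{top}}(v)}\,F(b_0+tv),
$$
with entire functions $g_j$. For large $r$ this function has no zeros on the circle $|t|=r$, and its winding number $\kappa$ there is independent of $r$. In case (a) we have $\kappa=0$. The same holds in case (b) if $d\geq2$, because the complement of a ball in $\CC^d$ is simply connected. If $d=1$, then $\kappa$ does not depend on $v$.

On the circle $|t|=r$ we have $\bar t=r^2/t$, so the entire function
$$
\Phi_r(t)=\sum_{j=0}^ng_j(t)\,(t/r^2)^{n-j}
$$
coincides there with $(t/r^2)^n\,G(b_0+tv)$. It therefore has $n+\kappa$ zeros in $|t|<r$. As $r\to\infty$, we have $\Phi_r\to g_n$ locally uniformly. By Hurwitz's theorem, $F(b_0+tv)$ has at most $n+\kappa$ zeros. The vectors $v$ considered are dense, so a second application of Hurwitz's theorem extends this bound to all $v$. Lemma \ref{lem:lines} shows that $f$ has rank at most $n+\kappa$.
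\end{proof}

Under the assumptions of Theorem \ref{MTH2}, the state $f$ thus has rank at most $n$. Exchanging the roles of $f$ and $h$ gives equality, and Theorem \ref{MTH2} is proved.

\section{Proof of Theorem \ref{MTH3}}\label{sec:th3}

The proof has two parts. We first establish the equivalence for all $h$ whose Wigner polynomial can be recovered from its real zeros, and then we check that the states in Theorem \ref{MTH3} have this property. The first lemma recovers a state from its Wigner polynomial.

\begin{lemma}\label{lem:Gaussian}
Let $Q\in\CC[z_1,\dots,z_m]$ be nonzero, with $\partial_vQ\neq0$ for all nonzero $v\in\CC^m$. If a state $f\in L^2(\RR^d)$ of finite rank has Wigner polynomial $H_Q$, then $f=f'\otimes g$, where $f'$ is a pseudo-displacement of $\varphi_{Q,0}\in L^2(\RR^m)$ and $g$ is a Gaussian in $d-m$ variables. In particular, states of finite rank with the same Wigner polynomial are equivalent.
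\end{lemma}

\begin{proof}
Let $n=\deg Q$. By Section \ref{sec:th1} we can write
$$
Wf=C\,H_P(\zeta)\,e^{-|\zeta-\zeta_0|^2/2}, \qquad H_P(\zeta)=H_Q(z),
$$
where $C>0$, $\deg P=n$, and $\zeta$ is the composition of $z$ with a real symplectic map. We extend $z,\bar z,\zeta,\bar\zeta$ to complex linear maps $z,w,\zeta,\omega$ on the complexification of $\RR^{2d}$. Then $A_P(\zeta,\omega)=A_Q(z,w)$. The Hermitian form $|z|^2-|w|^2=4i(x\cdot\bar p-p\cdot\bar x)$ is invariant under real symplectic maps, so
$$
|z|^2-|w|^2=|\zeta|^2-|\omega|^2 .
$$
Hence $w$ is injective on the $d$-dimensional space $\Lambda=\{\zeta=0\}$, and $\Lambda$ is a graph $\{z=Mw\}$.

The polynomial $A_P(\zeta,\omega)$ has degree at most $n$ along every vector of $\Lambda$. The operator $e^{-\partial_z\cdot\partial_w}$ is invertible and commutes with directional derivatives, so $Q(z)\bar Q(w)$ has the same property. Its degree along $(Mv,v)$ is the degree of $Q$ along $Mv$ plus the degree of $\bar Q$ along $v$. The second summand equals $n$ for generic $v$. Therefore $\partial_{Mv}Q=0$ for all $v\in\CC^d$. By our assumption on $Q$, this means that $z'=(z_1,\dots,z_m)$ vanishes on $\Lambda$. Thus $z'=V\zeta$ for a complex $m\times d$ matrix $V$.

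The Poisson brackets $\{z_i,\bar z_j\}$ and $\{\zeta_i,\bar\zeta_j\}$ are the same nonzero multiple of $\delta_{ij}$, so $V$ has orthonormal rows. After a unitary change of $\zeta$ and $\zeta_0$ we have $\zeta=(z',\zeta'')$. The functions $\zeta''$ Poisson commute with $z'$ and $\bar z'$, so they are symplectic coordinates for the last $d-m$ modes. Now
$$
Wf=C\,H_Q(z')\,e^{-|z'-\zeta_0'|^2/2}\cdot e^{-|\zeta''-\zeta_0''|^2/2},
$$
which is the Wigner function of a product of the required form.

For the last assertion, note that unitary changes of $z$ are symplectic and preserve $\partial_z\cdot\partial_w$. Any nonzero polynomial satisfies the assumption on $Q$ for some $m$ after such a change.
\end{proof}

We say that a state of finite rank is \textit{indefinite} if every irreducible real factor of its Wigner polynomial takes both signs on $\RR^{2d}$. This property is preserved by metaplectic operators and tensor products, and Gaussians have it trivially. We need the sign-changing criterion \cite[Theorem 4.5.1]{BCR}: if an irreducible real polynomial $X$ takes both signs, then it divides every real polynomial that vanishes on the real zeros of $X$. In particular, if $X\nmid Y$, then $X$ has a real zero at which $Y$ and $\nabla X$ are nonzero. So $X$ occurs with even multiplicity in every nonzero non-negative polynomial.

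\begin{lemma}\label{lem:indefinite}
If $h$ is indefinite, then the three conditions of Theorem \ref{MTH3} are equivalent. They hold if and only if $f$ has finite rank and the same Wigner polynomial as $h$.
\end{lemma}

\begin{proof}
Let $H$ be the Wigner polynomial of $h$, and let $H'$ be that of $f$ when $f$ has finite rank. Condition (3) implies that $H'$ is a positive multiple of $H$, and this implies (2).

Assume (2). Every irreducible real factor of $H$ divides $H'$, so $H'=HY$ by Theorem \ref{MTH1}. The same theorem, applied to $f$, shows that $Y$ is coprime to $H$. If $Y$ took both signs, then so would one of its irreducible factors. The real zeros of that factor lie in $\cN(f)=\cN(h)$, so it would divide $H$. Hence $HH'=H^2Y$ does not take both signs, and (1) follows from \eqref{eq:Moyal}.

Assume (1). By Theorem \ref{MTH2}, $f$ has finite rank and $\deg H'=\deg H$. Every irreducible real factor of $H$ occurs once in $H$ and with even multiplicity in $HH'\geq0$. Thus $H$ divides $H'$, and $H'$ is a positive multiple of $H$. Lemma \ref{lem:Gaussian} gives (3).
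\end{proof}

Theorem \ref{MTH3} now follows from the next two lemmas.

\begin{lemma}\label{lem:eigen}
Every eigenfunction of a harmonic oscillator has finite rank and is indefinite.
\end{lemma}

\begin{proof}
By Williamson's normal form we may assume that the oscillator is $\sum_jD_j(x_j^2-\partial^2/\partial x_j^2)$ with all $D_j>0$. An eigenfunction is then a linear combination of the finitely many $h_\alpha$ with a given value of $D\cdot\alpha$. So it equals $\varphi_{P,0}$, where $P$ is weighted homogeneous for the weights $D_j$.

We give $z_j$ and $\bar z_j$ the weight $D_j$. For a nonzero real polynomial $B$ of weighted degree $E$, let $B^\flat$ be its part of weight $E$, and put
$$
B_\eps(z)=\eps^{E}B(\eps^{-D_1}z_1,\dots,\eps^{-D_d}z_d), \quad \eps>0.
$$
Both operations are multiplicative, and $B_\eps-B^\flat$ is a finite sum of polynomials multiplied by positive powers of $\eps$. For $H=H_P$ we have
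\begin{equation}\label{eq:Heps}
H_\eps=\sum_\gamma\frac{(-1)^{|\gamma|}}{\gamma!}\,\eps^{2D\cdot\gamma}\,|\partial^\gamma P|^2, \qquad H^\flat=|P|^2.
\end{equation}

Let $X$ be a non-constant real factor of $H$. Then $X^\flat$ is a non-constant real factor of $|P|^2$, so it vanishes on $\{S=0\}$ for an irreducible factor $S$ of $P$. Write $P=S^\mu T$ with $S\nmid T$. Let $J$ be the set of $j$ with $\partial_jS\neq0$, let $\delta=\min_{j\in J}D_j$, and let $J_0=\{j\in J:D_j=\delta\}$. We choose a zero $z_0$ of $S$ such that
$$
T(z_0)\neq0 \quad\text{and}\quad \kappa:=\sum_{j\in J_0}|\partial_jS(z_0)|^2>0,
$$
and a vector $u$ with $\partial_uS(z_0)=1$. We substitute $z=z_0+\eps^\delta su$ with $s\in\CC$.

Let $k=\sum_{j\in J}\gamma_j$. If $k\leq\mu$, then $\partial^\gamma P$ is divisible by $S^{\mu-k}$. So the term of \eqref{eq:Heps} with index $\gamma$ is of order at least $2D\cdot\gamma+2\delta\max(\mu-k,0)$ in $\eps$. This number is at least $2\delta\mu$, with equality only if $\gamma$ is supported on $J_0$ and $k\leq\mu$. For such $\gamma$ we have
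$$
\partial^\gamma P\equiv\frac{\mu!}{(\mu-k)!}\,T\,S^{\mu-k}\,(\nabla S)^\gamma \pmod{S^{\mu-k+1}}.
$$
By the multinomial theorem and \eqref{eq:Laguerre}, we obtain
\begin{equation}\label{eq:limit}
\lim_{\eps\to0}\eps^{-2\delta\mu}H_\eps(z_0+\eps^\delta su)=|T(z_0)|^2(-\kappa)^\mu\mu!\,L_\mu(|s|^2/\kappa).
\end{equation}

For a real factor $B$ of $H$, let $m(B)$ be the order of vanishing of $B^\flat(z_0+su)$ at $s=0$. The function $B_\eps(z_0+\eps^\delta su)$ is a finite sum of powers of $\eps$ whose coefficients are real polynomials in $s,\bar s$. Let $\eps^{o(B)}B_0(s)$ be its lowest nonzero term. A monomial of degree $i$ in $s,\bar s$ occurs with the power $\eps^{\delta i}$ if it comes from $B^\flat$, and with a higher power otherwise. Therefore $o(B)\leq\delta\,m(B)$, and in the case of equality $B_0$ has a nonzero part of degree $m(B)$.

Both sides of this inequality are additive in $B$, and for $B=H$ they are both equal to $2\delta\mu$. So equality holds for $B=X$. Since $m(X)>0$, it follows that $X_0$ is a non-constant real factor of \eqref{eq:limit}. Up to a constant, it is thus a product of distinct factors $|s|^2-\kappa y$ with $y>0$. Hence $X_0$ takes both signs, and so does $X$.
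\end{proof}

\begin{lemma}
Fix $c\in\CC^d$ and $n\geq1$. The state $\varphi_{P,c}$ is indefinite for all $P$ outside a proper real algebraic subset of the space of polynomials of degree at most $n$.
\end{lemma}

\begin{proof}
Among the polynomials in $(z,w)$ of degree at most $2n$, those which are irreducible of degree $2n$ form a Zariski open set. Hence the pairs $(P,R)$ of degree at most $n$ for which $e^{-\partial_z\cdot\partial_w}P(z)R(w)$ has this property form a Zariski open set $\mathcal U$. For $P=z_1^n$ and $R=w_1^n+1$ we obtain
$$
z_1^n+(-1)^nn!\,L_n(z_1w_1).
$$
As a polynomial in $z_1$ and $y=z_1w_1$, this is irreducible by Eisenstein's criterion at a simple zero of $L_n$. So it is irreducible in $\CC[z_1^{\pm1},y]=\CC[z_1^{\pm1},w_1]$. It is not divisible by $z_1$, so it is irreducible in $\CC[z,w]$, and $\mathcal U$ is non-empty.

The pairs $(P,\bar P)$ are Zariski dense. Thus $H_P$ is irreducible of degree $2n$ for all $P$ outside a proper real algebraic subset. Such an $H_P$ takes positive values because its highest part does, and it takes negative values by the case $n=0$ of Theorem \ref{MTH2}.
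\end{proof}

\section{Proof of Theorem \ref{MTH4}}\label{sec:th4}

For a general $f\in L^2(\RR^d)$ we do not know in advance that $Wf$ changes sign across its nodal set. We determine the signs by restricting $f$ to distant hyperplanes. The argument applies to any product of indefinite states of one variable.

\begin{theorem}\label{th:product}
Let $h=u_1\otimes\cdots\otimes u_d$, where each $u_j\in L^2(\RR)$ is an indefinite state of finite rank. Let $f$ be a state. Suppose that $\cN(f)=\cN(h)$, or that $d\geq2$ and these sets agree outside a compact set. Then $f$ has finite rank and the same Wigner polynomial as $h$.
\end{theorem}

\begin{proof}
The Wigner polynomial of a one-mode state has a positive definite highest part. So there is an $R$ such that $Wu_j(z_j)>0$ for $|z_j|>R$ and all $j$. We may also assume that $\cN(f)$ and $\cN(h)$ agree on $|z|>R$.

We use induction on $d$. If $d=1$, then $Wf\cdot Wh$ has no zeros on the connected set $|z|>R$. By Proposition \ref{prop:rank}(b), $f$ has finite rank, and Lemma \ref{lem:indefinite} gives the claim.

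Let $d\geq2$. We write $z=(y,z_d)$ with $y\in\CC^{d-1}$, and $h=h^-\otimes u_d$. For $|z_d|>R$ we have $Wf(y,z_d)=0$ if and only if $y\in\cN(h^-)$. Since the set $|z_d|>R$ is connected, the sign $\sigma(y)\in\{-1,0,1\}$ of $Wf(y,z_d)$ on this set depends only on $y$.

Put $f_s=f(\cdot,s)$, so that $s\mapsto f_s$ is a square-integrable function with values in $L^2(\RR^{d-1})$. By Lebesgue's differentiation theorem there exists $s>R$ such that
$$
\lim_{r\to0}\frac1r\int_{-r}^r\|f_{s+t}-f_s\|^2\,dt=0 .
$$
For every $y$, the function $t\mapsto W(f_{s+t},f_{s-t})(y)$ is then integrable and has a Lebesgue point at $t=0$ with value $Wf_s(y)$. By Fubini's theorem,
$$
\int_\RR Wf\big(y,\sqrt2(s-ip)\big)\,e^{-\eps p^2}dp=\frac1{\sqrt{\pi\eps}}\int_\RR W(f_{s+t},f_{s-t})(y)\,e^{-t^2/\eps}\,dt .
$$
As $\eps$ decreases to $0$, the right side converges to $Wf_s(y)$. The integrand on the left has the constant sign $\sigma(y)$, and its absolute value does not decrease. It follows that $Wf_s(y)$ has sign $\sigma(y)$ for every $y$. In particular, $f_s$ is a state and $\cN(f_s)=\cN(h^-)$.

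By induction, $f_s$ has the same Wigner polynomial as $h^-$, so $\sigma$ is the sign of $Wh^-$. Therefore $Wf\cdot Wh\geq0$ on $|z_d|>R$. The same argument applies to each of the other coordinates. Hence $Wf\cdot Wh\geq0$ outside a ball, and there it vanishes only on the nowhere dense set $\cN(h)$. By Proposition \ref{prop:rank}(b), the rank of $f$ is at most the rank of $h$.

Let $H$ and $H'$ be the Wigner polynomials of $h$ and $f$. An irreducible real factor $X$ of $H$ involves only one mode $z_j$. The polynomial $H'$ vanishes whenever $X(z_j)=0$ and the other coordinates are large, and therefore whenever $X(z_j)=0$. Since $X$ takes both signs, it divides $H'$. By Theorem \ref{MTH1}, $H$ divides $H'$. As $\deg H'\leq\deg H$ and both highest parts are non-negative, $H'$ is a positive multiple of $H$.
\end{proof}

The Hermite functions $h_k$ are indefinite by Lemma \ref{lem:eigen}. Under either hypothesis of Theorem \ref{MTH4}, Theorem \ref{th:product} shows that $f$ has finite rank and Wigner polynomial $H_Q$ with $Q=z_1^{\alpha_1}\cdots z_m^{\alpha_m}$. The partial derivatives $\partial_1Q,\dots,\partial_mQ$ are linearly independent, so Lemma \ref{lem:Gaussian} yields $f=f'\otimes g$ as stated. Conversely, the Wigner function of such a product is $Wh_\alpha$ times a positive function, so $\cN(f)=\cN(h_\alpha)$. Theorem \ref{MTH4} is proved.

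\end{document}
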